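\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\title{Metric dimension for Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of vertices resolves a graph if no two vertices have the same distances to all of its members, and the metric dimension is the least size of such a set. We prove that, for fixed $d\ge3$, every $d$-regular Ramanujan graph on $n$ vertices has metric dimension $\Theta(\log n)$, provided that no two vertices have the same neighbourhood. This remains true if the second eigenvalue exceeds the Ramanujan bound by $c/\log n$, whereas an excess of $C/\log n$ allows the metric dimension to be polynomial in $n$. We deduce that Ramanujan graphs of fixed degree have bounded Weisfeiler--Leman dimension.
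\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected simple graph on $n$ vertices. For distinct $x,y\in V$, let
$$
D(x,y)=\{z\in V:\dist(x,z)\ne\dist(y,z)\}
$$
be the set of vertices that \emph{distinguish} $x$ and $y$. A set is \emph{resolving} if it meets every $D(x,y)$, and the \emph{metric dimension} $\beta(G)$ is the least size of a resolving set. Write $\Gamma(v)$ for the set of neighbours of $v$, and call $x$ and $y$ \emph{twins} if $\Gamma(x)=\Gamma(y)$. In that case $D(x,y)=\{x,y\}$, so a resolving set omits at most one vertex from each twin class. Hence $\beta(G)\ge\tau(G)$, where $\tau(G)$ is $n$ minus the number of twin classes.

The parameter goes back to Slater~\cite{Sla} and to Harary and Melter~\cite{HM}, and it is closely tied to graph isomorphism. Small resolving sets are behind the canonical labelling of random graphs by Babai, Erd\H{o}s and Selkow~\cite{BES} and of strongly regular graphs by Babai~\cite{Bab}; see the survey of Bailey and Cameron~\cite{BC}.

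Bollob\'as, Mitsche and Pra\l{}at~\cite{BMP} found the order of the metric dimension of $G(n,p)$ for average degrees well above $\log^5n$. Their upper bound rests on one expansion property: the balls around any two vertices remain nearly disjoint until they fill a sizeable part of the graph. D\'{\i}az, Hartle and Moore~\cite{DHM} obtained bounds down to the connectivity threshold. For bounded degrees, Mathieu and Zhou~\cite{MZ} proved that a random regular graph has metric dimension $O(\log^2 n)$. All these proofs expose the graph edge by edge, and they do not tell us which sparse graphs have small resolving sets.

\bigskip

In this paper we show that the second eigenvalue alone can replace the randomness, and we determine how small it has to be. Let $G$ be $d$-regular, with adjacency eigenvalues $d=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$. By the Alon--Boppana bound~\cite{Nil}, $\lambda_2\ge2\sqrt{d-1}-o(1)$ for fixed $d$. We call $G$ \emph{Ramanujan} if $\lambda_2\le2\sqrt{d-1}$. No condition is put on $\lambda_n$, so this includes the graphs of Lubotzky, Phillips and Sarnak~\cite{LPS} and those of Marcus, Spielman and Srivastava~\cite{MSS}.

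Lubetzky and Peres~\cite{LP} and Sardari~\cite{Sar} showed that almost all distances in a (two-sided) Ramanujan graph are $\log_{d-1}n+O(\log\log n)$. Nestoridi and Sarnak~\cite{NS} reduced the error to $O(1)$ when the girth is logarithmic. Such results estimate the size of a ball up to a constant factor at best, so they cannot exclude that two balls coincide.

Our argument runs as follows. Grow the spheres around the pair $\{x,y\}$. Whenever two branches of the search merge, the Alon--Boppana test function gains Rayleigh quotient, so an optimal spectral gap leaves only a fixed budget for merging. A merge is cheapest at the first step. It turns out that the budget is exactly enough to merge everything coming from $x$ with everything coming from $y$ if this is done at the first step, and is not enough otherwise. The first alternative says that $x$ and $y$ are twins. On the other hand, an excess $\eps$ in the eigenvalue adds about $\eps$ to the budget at every step, and so pays for a gradual merge lasting about $1/\eps$ steps.

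Throughout, logarithms are natural, $\eps_0=d/2-\sqrt{d-1}>0$, and $1/\eps$ is read as $\infty$ when $\eps=0$.

\begin{theorem}\label{thm:main}
Let $d\ge3$. There are constants $c,C>0$, depending only on $d$, with the following properties. Let $G$ be a $d$-regular graph on $n$ vertices with $\lambda_2\le2\sqrt{d-1}+\eps$, where $0\le\eps\le\eps_0$.
\begin{itemize}
\item[(i)] If $\eps\le c/\log n$, and in particular if $G$ is Ramanujan, then
$$
\max\{\tau(G),\,c\log n\}\le\beta(G)\le\tau(G)+C\log n.
$$
\item[(ii)] In general,
$$
\beta(G)\le\tau(G)+C\big(\log n+ne^{-c/\eps}\big).
$$
\end{itemize}
Moreover, the dependence on $\eps$ is best possible up to the constant in the exponent.
\begin{itemize}
\item[(iii)] For every $g$ there is $C'=C'(d,g)$ such that, whenever $n$ is large, $dn$ is even and $C'/\log n\le\eps\le\eps_0$, there is a $d$-regular graph $G$ on $n$ vertices, of girth at least $g$, with
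$$
\max\{\lambda_2,|\lambda_n|\}\le2\sqrt{d-1}+\eps\qquad\text{and}\qquad\beta(G)\ge ne^{-C'/\eps}.
$$
\end{itemize}
\end{theorem}

Thus the largest metric dimension of a twin-free graph is logarithmic for $\eps\le c/\log n$, at least $n^{1-1/K}$ for $\eps=KC'/\log n$, and linear for constant $\eps$. In particular, neither $\lambda_2\le2\sqrt{d-1}+o(1)$ nor any fixed girth can replace the hypothesis of~(i).

\begin{remark}
Part (i) gives $\beta=\Theta(\log n)$ for every family of Ramanujan graphs of fixed degree without $4$-cycles, such as the graphs of~\cite{LPS}. By the eigenvalue bound of Huang and Yau~\cite{HY}, it also applies to almost all $d$-regular graphs. Our main estimate, Theorem~\ref{thm:D}, is uniform in $d$. For instance, it gives $\beta\le d^{O(1)}\log n$ for a Ramanujan graph of any degree in which no two vertices have more than $d/2$ common neighbours. For $G(n,p)$ with average degree $\log^5n\ll d\ll n$, the bounds of~\cite{BMP} are $O(d\log n)$.
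\end{remark}

The second theorem concerns isomorphism. Recall that \emph{colour refinement} computes the coarsest equitable partition refining a given vertex colouring, and that to \emph{individualize} a vertex is to give it a colour of its own. The \emph{Weisfeiler--Leman dimension} of $G$ is the least $k$ for which the $k$-dimensional Weisfeiler--Leman algorithm tells $G$ apart from every non-isomorphic graph; see~\cite{GN}. Isomorphism of bounded-degree graphs can be tested in polynomial time by group theory~\cite{Luks}, but Cai, F\"urer and Immerman~\cite{CFI} used expanders to build bounded-degree graphs whose Weisfeiler--Leman dimension is linear in $n$. For random regular graphs, Bollob\'as~\cite{Bol82} showed that the distance sequences already identify the vertices.

\begin{theorem}\label{thm:WL}
For every $d\ge3$ there are $c>0$ and $k$ such that every $d$-regular graph $G$ on $n$ vertices with $\lambda_2\le2\sqrt{d-1}+c/\log n$ has the following property. There are at most $k$ vertices after whose individualization colour refinement gives different colours to any two vertices that are not twins. Consequently, $G$ has Weisfeiler--Leman dimension at most $k+1$, and if $G$ has no twins, then it has at most $n^k$ automorphisms.
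\end{theorem}

We do not know whether the scale $1/\log n$ is best possible in Theorem~\ref{thm:WL}.

Several ingredients are adapted from earlier work. The radial test functions come from Nilli~\cite{Nil} and Kahale~\cite{Kah}. Kahale used them to show that small sets have vertex expansion at least $d/2-o(1)$, and twins are the extremal example for his bound too. The entropy lower bound is that of~\cite{DHM}. Planting a gadget in a good expander is a method of Kahale, developed further in~\cite{AGS,AW,MM}.

\section{Expansion properties}\label{sec:exp}

In this section and the next, $G$ is a connected $d$-regular graph with adjacency matrix $A$ and $\lambda_2\le2\sqrt{d-1}+\eps$, where $\eps\ge0$. Put
$$
q=d-1,\qquad s=\sqrt q,\qquad\theta=\frac{q-1}{d},\qquad\alpha=\frac{q-1}{2q},\qquad\eta=s-1-\theta.
$$
We shall use the relations
\begin{equation}\label{eq:const}
1+\theta=\frac{2q}d,\quad1-\theta=\frac2d,\quad\alpha=\frac\theta{1+\theta}=\theta(1-\alpha),\quad\eta=\theta\,\frac{s(s-1)}{s+1}\ge0.24\,\theta.
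\end{equation}

If $\eps\le\eps_0$, then $\lambda_2\le d-\eps_0$. In that case every $f:V\to\mathbb R$ satisfies
\begin{equation}\label{eq:poincare}
\sum_{uv\in E}(f_u-f_v)^2\ge\eps_0\,n\Var f,
\end{equation}
where the variance is taken over a uniformly random vertex. Applied to indicator functions, this gives
\begin{equation}\label{eq:edgeexp}
e(U,V\setminus U)\ge\eps_0|U|/2\qquad\text{whenever }|U|\le n/2.
\end{equation}

We need much finer information about the spheres around a pair. Fix distinct vertices $x,y$, and let $S_r$ be the set of vertices at distance exactly $r$ from $\{x,y\}$. A \emph{parent} of $v\in S_r$ is a neighbour of $v$ in $S_{r-1}$. Let $h_r$ be the number of edges inside $S_r$, let $e_r$ be the number of edges between $S_r$ and $S_{r+1}$, and put
$$
w_r=e_r/q^r.
$$
For $r\ge1$ every vertex of $S_r$ has a parent, so $e_r\le q|S_r|\le qe_{r-1}$. Therefore
$$
2d\ge w_0\ge w_1\ge w_2\ge\cdots\qquad\text{and}\qquad|S_r|\le3q^r.
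$$
The difference $w_{r-1}-w_r$ measures how far the growth at step $r$ falls short of the growth in a tree. The following inequality, of Hardy type, bounds the total shortfall.

\begin{lemma}\label{lem:hardy}
Let $T\ge1$ be an integer, and let $\phi_0,\phi_1,\ldots\in[0,1]$ with $\phi_r=0$ for $r\ge T$. Then
\begin{multline*}
\theta\sum_{r\ge1}(w_{r-1}-w_r)\phi_r^2+2\eta\sum_{r\ge0}\frac{h_r}{q^r}\,\phi_r^2\\
\le\theta w_0\phi_0^2+\sum_{r\ge0}w_r(\phi_r-\phi_{r+1})^2+2d\Big(\eps T+\frac{40q^T}n\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $f$ take the value $s^{-r}\phi_r$ on $S_r$, and let $Q=2q\|f\|^2-s\langle f,Af\rangle$. Since $G$ is regular,
$$
Q=\sum_{uv\in E}\big((1+\theta)(f_u^2+f_v^2)-2sf_uf_v\big).
$$
An edge inside $S_r$ contributes $-2\eta q^{-r}\phi_r^2$. By~\eqref{eq:const}, an edge between $S_r$ and $S_{r+1}$ contributes
$$
q^{-r}\big((1+\theta)\phi_r^2+(1-\theta)\phi_{r+1}^2-2\phi_r\phi_{r+1}\big)
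=q^{-r}\big((\phi_r-\phi_{r+1})^2+\theta(\phi_r^2-\phi_{r+1}^2)\big).
$$
Summing by parts, we get
$$
Q=\theta w_0\phi_0^2+\sum_{r\ge0}w_r(\phi_r-\phi_{r+1})^2-\theta\sum_{r\ge1}(w_{r-1}-w_r)\phi_r^2-2\eta\sum_{r\ge0}\frac{h_r}{q^r}\,\phi_r^2.
$$
On the other hand, the bound on $\lambda_2$ gives $\langle f,Af\rangle\le(2s+\eps)\|f\|^2+\frac dn(\sum_vf_v)^2$. Here $\|f\|^2\le3T$ and $0\le\sum_vf_v\le3s^T/(s-1)$. As $s\le d/2$ and $9s/(s-1)^2\le80$, it follows that
$$
Q\ge-s\eps\|f\|^2-\frac{sd}n\Big(\sum_vf_v\Big)^2\ge-2d\Big(\eps T+\frac{40q^T}n\Big).\qedhere
$$
\end{proof}

Let
$$
\gamma=\gamma(x,y)=|\Gamma(x)\setminus\Gamma(y)|/d,
$$
so that $\gamma\ge1/d$ unless $x$ and $y$ are twins. For twins with no edge inside $S_1$ one has $w_1=\alpha w_0$. We now show that for every other pair $w_r$ stays strictly above this value, however many steps are taken.

\begin{lemma}\label{lem:growth}
Suppose that $\gamma>0$. Let $R\ge2$ and $J\ge1$ be integers, put $T=R+J$, and assume that
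$$
\Delta:=\frac1J+\eps T+\frac{40q^T}n\le\frac{\gamma^2}{160}.
$$
Then $w_R\ge\alpha w_0+d\gamma^2/80$.
\end{lemma}

\begin{proof}
Put $b=1-\gamma/30$. We apply Lemma~\ref{lem:hardy} with
$$
\phi_0=\frac b{1+\theta},\qquad\phi_1=b,\qquad\phi_2=\dots=\phi_R=1,\qquad\phi_{R+j}=1-\frac jJ\quad(0\le j\le J).
$$
All terms on its left-hand side are non-negative, and $\phi_0\ge b/2$. So that side is at least
$$
\theta(w_0-w_1)b^2+\theta(w_1-w_R)+2\eta b^2\Big(\frac{h_0}4+\frac{h_1}q\Big).
$$
Since $\theta\phi_0^2+(\phi_0-\phi_1)^2=\alpha b^2$, the right-hand side is at most
$$
\alpha w_0b^2+2d(1-b)^2+2d\Delta.
$$
Let $u=w_1-\alpha w_0$. By~\eqref{eq:const} we have $\alpha w_0-\theta(w_0-w_1)=\theta u$, and so
\begin{equation}\label{eq:key}
\theta(w_R-\alpha w_0)\ge\theta u(1-b^2)+2\eta b^2\Big(\frac{h_0}4+\frac{h_1}q\Big)-2d(1-b)^2-2d\Delta.
\end{equation}

Next we compute $u$. We have $w_0=2(d-h_0)$. As $x$ and $y$ have $(1-\gamma)d$ common neighbours, $|S_1|=w_0-(1-\gamma)d$. Also $qw_1=d|S_1|-w_0-2h_1$. Using $1-\alpha=d/(2q)$, we obtain
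$$
u=\frac{\gamma d^2-dh_0-2h_1}q.
$$
Substitute this into~\eqref{eq:key}. The coefficients of $h_0$ and $h_1$ become
$$
\frac{\eta b^2}2-\frac{\theta d}q(1-b^2)\qquad\text{and}\qquad\frac2q\big(\eta b^2-\theta(1-b^2)\big).
$$
Both are non-negative, because $\eta\ge0.24\,\theta$, $d/q\le3/2$ and $1-b^2\le0.08\,b^2$. Finally, $\theta d/q\ge1/2$ and $1-b^2\ge\gamma/16$, whence
$$
\theta(w_R-\alpha w_0)\ge d\gamma^2\Big(\frac1{32}-\frac1{450}-\frac1{80}\Big)\ge\frac{d\gamma^2}{80}.
$$
Since $0<\theta<1$, the lemma follows.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The value $\alpha w_0$ has a second meaning: it is the most that the growth can be without help from distinguishing vertices. This yields our main estimate.

\begin{theorem}\label{thm:D}
If $x$ and $y$ are not twins and $\gamma=\gamma(x,y)$, then
$$
|D(x,y)|\ge q^{-600/\gamma^2}\min\big\{n,\;q^{\gamma^2/(500\eps)}\big\}.
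$$
\end{theorem}

\begin{proof}
Write $D=D(x,y)$. Give an edge between $S_r$ and $S_{r+1}$ weight $\alpha$ if its end in $S_r$ lies in $D$, and weight $1$ otherwise.

\textbf{Claim}: For $r\ge1$ and $v\in S_r$, the weight of the edges from $v$ to $S_{r+1}$ is at most $q$ times the weight of the edges from $v$ to $S_{r-1}$.

\emph{Proof of the Claim}: If $v\in D$, the first weight is at most $q\alpha$ and the second is at least $\alpha$. If $v\notin D$ and $v$ has a parent outside $D$, the first is at most $q$ and the second is at least $1$. It remains to consider $v\notin D$ with all its parents in $D$. Such a vertex is at distance $r$ from both $x$ and $y$. So it has a parent at distance $r-1$ from $x$ and a parent at distance $r-1$ from $y$, and these are different since they lie in $D$. Hence the second weight is at least $2\alpha$, and the first is at most $d-2=2\alpha q$. This proves the Claim.

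\smallskip

As $x,y\in D$, the edges leaving $S_0$ have total weight $\alpha w_0$. By the Claim, the edges between $S_R$ and $S_{R+1}$ have total weight at most $\alpha w_0q^R$. All but at most $d|D|$ of them have weight $1$, so
$$
d|D|\ge(w_R-\alpha w_0)q^R.
$$
Thus $|D|\ge\gamma^2q^R/80$ under the assumptions of Lemma~\ref{lem:growth}.

Let $M$ be the minimum in the statement. Let $J=\lceil500/\gamma^2\rceil$, let $T$ be the largest integer with $q^T\le\gamma^2M/20000$, and let $R=T-J$. If $R\ge2$, then each of the three terms of $\Delta$ is at most $\gamma^2/500$, and Lemma~\ref{lem:growth} applies. If $R\le1$, then trivially $|D|\ge q^{R-1}$. In both cases
$$
|D|\ge\frac{\gamma^2q^{R-1}}{80}\ge\frac{\gamma^4M}{2^{21}q^{J+2}}\ge q^{-600/\gamma^2}M,
$$
where we used $q\ge2$ and $\gamma^2\ge2^{-1/\gamma^2}$.
\end{proof}

From now on $d$ is fixed, and constants implicit in $O(\cdot)$ may depend on it. Put $\delta=q^{-600d^2}$ and $c_1=1/(1000d^2)$. By Theorem~\ref{thm:D},
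\begin{equation}\label{eq:D}
|D(x,y)|\ge\delta\min\{n,e^{c_1/\eps}\}\qquad\text{whenever $x$ and $y$ are not twins.}
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
It suffices to prove (ii). Let $K$ be the larger of $2$ and the right-hand side of~\eqref{eq:D}, so that $2\le K\le n/2$ and $|D(x,y)|\ge K$ for all pairs of non-twins. By~\eqref{eq:edgeexp}, there is $r=O(\log K)$ such that every ball of radius $r$ has at least $K$ vertices. Every ball of radius $2r$ has at most $K^{C_1}$ vertices, for some $C_1=C_1(d)$.

Form a set $W$ by taking each vertex independently with probability
$$
\sigma=\min\{1,(C_1+1)(\log K)/K\}.
$$
Call $x$ \emph{bad} if $W$ misses $D(x,y)$ for some $y\ne x$ that is not a twin of $x$. If $W$ has a vertex within distance $r$ of $x$, then every such $y$ is within distance $2r$ of $x$. So for $\sigma<1$ the probability that $x$ is bad is at most $(1+K^{C_1})e^{-\sigma K}\le2/K$, while for $\sigma=1$ no vertex is bad.

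Take the vertices of $W$, the bad vertices, and all but one vertex of each twin class. This is a resolving set, and its expected size is at most
$$
\tau(G)+O\Big(\frac{n\log K}K\Big)=\tau(G)+O\big(\log n+ne^{-c_1/(2\eps)}\big).\qedhere
$$
\end{proof}

For Theorem~\ref{thm:WL} we first use a bounded number of vertices to tell apart the neighbours of most vertices. One more vertex then starts a chain reaction.

\begin{proof}[Proof of Theorem~\ref{thm:WL}]
Take $c=c_1$. Then $\eps=c/\log n\le\eps_0$, and~\eqref{eq:D} gives $|D(x,y)|\ge\delta n$ for all pairs of non-twins. We may assume that $\delta n>4d$, as otherwise we can individualize every vertex.

Let $W$ consist of $k-1$ independent uniformly random vertices. Call a vertex \emph{good} if any two of its neighbours that are not twins are distinguished by a vertex of $W$. A given vertex fails to be good with probability at most $d^2(1-\delta)^{k-1}$. So for large enough $k=k(d)$ we can fix $W$ such that the set $B$ of vertices that are not good satisfies
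$$
(1+2d/\eps_0)|B|<\delta n/2.
$$
By~\eqref{eq:edgeexp}, the components of $G-B$ with at most $n/2$ vertices have at most $2d|B|/\eps_0$ vertices altogether. Hence $G-B$ has a component $U$ with $|V\setminus U|<\delta n/2$.

Individualize $W$ and one vertex of $U$, and consider the resulting equitable partition. In an equitable partition, two vertices of one cell have the same distance to any given cell. Say that a vertex is \emph{pinned} if its cell is contained in its twin class.

Suppose that $u\in U$ is pinned, that $v$ is a neighbour of $u$, and that $v'$ lies in the cell of $v$. Then $v'$ has a neighbour in the cell of $u$. That neighbour is $u$ or a twin of $u$, so $v'$ is adjacent to $u$. Moreover, $v$ and $v'$ have the same distances to the vertices of $W$. Since $u$ is good, $v'$ is $v$ or a twin of $v$. Thus $v$ is pinned. As $U$ is connected and contains a pinned vertex, all of $U$ is pinned.

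Now suppose that $x$ and $y$ are not twins. A twin class has at most $d$ vertices, and $|D(x,y)\cap U|>\delta n/2>2d$. So there is a pinned vertex $z\in D(x,y)$ outside the twin classes of $x$ and $y$. The distances from $x$ and $y$ to the cell of $z$ are $\dist(x,z)$ and $\dist(y,z)$. These differ, so $x$ and $y$ lie in different cells.

Every cell therefore consists of twins. It is an independent set, and it is joined to each other cell completely or not at all. Consequently the output of colour refinement determines the individualized graph up to isomorphism. It is standard that the $(k+1)$-dimensional Weisfeiler--Leman algorithm simulates the individualization of $k$ vertices followed by colour refinement (see~\cite{CFI,GN}), and the bound on the dimension follows. If there are no twins, then the cells are singletons, and an automorphism is determined by the images of the individualized vertices.
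\end{proof}

\section{Lower bounds}\label{sec:lower}

We start with the lower bound in part (i), which needs only a spectral gap.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(i)]
We have already noted that $\beta(G)\ge\tau(G)$. Let $v$ be a uniformly random vertex. For each $z$, inequality~\eqref{eq:poincare} shows that $\dist(v,z)$ has variance at most $d/(2\eps_0)$. An integer-valued random variable of bounded variance has bounded entropy, say at most $H=H(d)$. The distances from $v$ to a resolving set determine $v$, so $\log n\le H\beta(G)$.
\end{proof}

For part (iii) we build a gadget in which the searches from two vertices merge completely, but slowly, and then plant many copies of it in a random regular graph.

Say that a graph $F$ of maximum degree at most $d$ is \emph{$\mu$-safe} if every finite graph of maximum degree at most $d$ that is obtained from $F$ by attaching pendant trees has spectral radius at most $\mu$. To check this property, note that in any graph of maximum degree at most $d$,
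\begin{equation}\label{eq:form}
2q\|f\|^2-s\langle f,Af\rangle\ge(q-1)\sum_vf_v^2+\sum_{uv\in E}\big(f_u^2+f_v^2-2sf_uf_v\big).
\end{equation}
The term of an edge $uv$ and the term of its end $v$ add up to $(f_u-sf_v)^2\ge0$. In particular, the vertices and edges of pendant trees can be discarded from the right-hand side.

\begin{lemma}\label{lem:gadget}
For every integer $\ell\ge2$ there is a connected graph $F$ with distinct vertices $x,y$ and the following properties.
\begin{itemize}
\item[(a)] $F$ has maximum degree $d$, is not regular, and has $e^{O(q^\ell)}$ vertices.
\item[(b)] Every vertex of degree less than $d$ is equidistant from $x$ and $y$.
\item[(c)] $F$ has girth at least $2\ell$.
\item[(d)] $F$ is $(2s+d^2q^{-\ell})$-safe.
\end{itemize}
\end{lemma}

\begin{proof}
We build $F$ in layers $V_0=\{x,y\},V_1,V_2,\dots$, with edges only between consecutive layers. Each vertex has a \emph{type}, which is $x$, $y$ or \emph{tied}. The vertices of the newest layer carry \emph{stubs} (half-edges) that bring their degrees up to $d$. A stub has the type of its vertex, and it has an \emph{age}. To begin with, $x$ and $y$ are of their own types and have $d$ stubs each, of age $1$.

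To form the next layer, we select some disjoint pairs of stubs, the two stubs of a pair being of different types. Each pair is joined to a new tied vertex, whose $q-1$ stubs have age $1$. Each remaining stub, of age $a$ say, is joined to a new vertex of the same type, which has one stub of age $a+1$ and $q-1$ stubs of age $1$.

Thus a stub of age $a$ becomes the last edge of a descending path with $a$ edges, which we call its \emph{chain}. In every layer, at least half of the stubs of each type have age $1$. A tied vertex of $V_r$ is at distance exactly $r$ from both $x$ and $y$.

Let $p_rq^r$ and $t_rq^r$ be the numbers of untied and tied stubs at $V_r$. Then $p_0=2d$, and $p_r$ is non-increasing. We select the pairs in stages $i=0,1,\dots,\ell-1$. In stage $i$ we put $a=\ell-i$ and $b=\ell+i$. The stage opens with $2\ell$ layers at which no pair is selected. After that, at each layer, we pair all untied stubs of age at least $a$, as follows.
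\begin{itemize}
\item In stage $0$, those of type $x$ are paired with those of type $y$. By symmetry their numbers are equal.
\item In stage $i\ge1$, they are paired with distinct tied stubs of age exactly $b$.
\end{itemize}
A stage $i<\ell-1$ ends as soon as $p_r\le q^{-2i-2}/2$. The last stage has $a=1$, so its first round of pairing leaves no untied stubs, and there we stop.

We must check that there are enough tied stubs. In stage $0$ the quantity $t_r+\alpha p_r$ is constant and equal to $2d\alpha\ge3/2$, and at the end of that stage $p_r\le1/8$. From then on $t_r-p_r/q$ is constant. Hence $t_r\ge1$ after stage $0$. Consider a layer $r$ at which we pair stubs in stage $i\ge1$. The untied stubs of age at least $a$ descend from distinct untied stubs at $V_{r-a+1}$, so their number is at most
$$
p_{r-a+1}\,q^{r-a+1}\le\tfrac12q^{-2i}q^{r-a+1}=\tfrac12q^{r-b+1}.
$$
There are at least $\frac12q^{r-b+1}$ tied stubs of age $1$ at $V_{r-b+1}$. Each of them leads to a tied stub of age $b$ at $V_r$, since younger tied stubs are not paired in this stage. So the supply suffices.

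In the same way, in any stage, the untied stubs of age $1$ at $V_{r-a+1}$ lead to untied stubs of age $a$ at $V_r$. There are at least $\frac12p_rq^{r-a+1}$ of them, so each round of pairing gives $p_{r+1}\le(1-q^{-a})p_r$. Therefore stage $i$ lasts for $2\ell+O(q^{\ell-i})$ layers, and there are $O(q^\ell)$ layers in all. Only the last layer has vertices of degree less than $d$, and they are all tied. This proves (a) and (b).

\smallskip

For (c), let $z\in V_r$ be a deepest vertex of a cycle. Then $z$ was created from a pair, in stage $i$ say, and the cycle uses both edges from $z$ to $V_{r-1}$. Let $P$ consist of the last $b$ edges of the chain of the tied stub of this pair (of the stub of type $x$, if $i=0$). Let $v\in V_{r-b+1}$ be the first inner vertex of $P$. Up to layer $r-1$, the stubs at $v$ and its descendants that do not belong to $P$ have age less than $b$, and so are not paired. Hence, within $V_0\cup\dots\cup V_r$, the vertex $v$ and its descendants other than $z$ form a tree that is attached to the rest only by the first and last edges of $P$. The cycle therefore contains $P$. It meets both $V_r$ and $V_{r-b}$, so its length is at least $2b\ge2\ell$.

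\smallskip

For (d), note that the two chains of a selected pair form a path of length at least $2\ell$, which we call an \emph{ear}. Different ears share no edge and no inner vertex. An edge that lies on no ear is the only edge going up from its lower end, and that end is not an inner vertex of an ear. Such edges can be discarded from~\eqref{eq:form} together with their lower ends, as can pendant trees.

Consider an ear of length $L$, and let $f_0,\dots,f_L$ be the values of $f$ along it. Its edges and inner vertices contribute
$$
I=\sum_{j=0}^{L-1}(f_j-sf_{j+1})^2-(q-1)f_L^2
$$
to~\eqref{eq:form}. Since $f_0-s^Lf_L=\sum_js^j(f_j-sf_{j+1})$, the Cauchy--Schwarz inequality gives
\begin{align*}
I&\ge(q-1)\Big(\frac{(f_0-s^Lf_L)^2}{q^L-1}-f_L^2\Big)=(q-1)\,\frac{f_0^2+f_L^2-2s^Lf_0f_L}{q^L-1}\\
&\ge-(q-1)\,\frac{f_0^2+f_L^2}{s^L+1}\ge-q^{1-\ell}(f_0^2+f_L^2).
\end{align*}
A vertex is an end of at most $d$ ears. Hence $s\langle f,Af\rangle\le(2q+dq^{1-\ell})\|f\|^2$ for all $f$, which implies (d).
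\end{proof}

We shall use the following facts about a uniformly random $d$-regular graph on $N$ vertices. Its girth is at least $g$ with probability bounded away from zero, for each fixed $g$ (see~\cite{Bol01}). With probability tending to one, at most $\sqrt N$ of its balls of radius $\frac18\log_qN$ contain a cycle, and
$$
\max\{\lambda_2,|\lambda_N|\}\le2s+N^{-\kappa}
$$
for some constant $\kappa=\kappa(d)>0$. The last bound is the theorem of Huang and Yau~\cite{HY}, where the statement about balls can also be found.

\begin{lemma}\label{lem:plant}
Fix $g\ge3$, and let $n$ be large with $dn$ even. Let $\mu\ge2s$, and let $F$ be a connected $\mu$-safe graph of girth at least $g$ that is not $d$-regular. Let $\rho\ge g$ be an integer with $|V(F)|\,d^{20\rho}\le n$. Then there is a $d$-regular graph $G$ on $n$ vertices, of girth at least $g$, that contains at least $n/(|V(F)|\,d^{20\rho})$ disjoint induced copies of $F$ and satisfies
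$$
\max\{\lambda_2,|\lambda_n|\}\le\mu+3d/\rho^2.
$$
\end{lemma}

\begin{proof}
Let $m$ be the largest even integer not exceeding $n/(|V(F)|\,d^{2\rho+6})$. Then $m\ge n/(|V(F)|\,d^{20\rho})$. Take a $d$-regular graph $G_0$ on $N=n-m|V(F)|\ge n/2$ vertices that has the three properties listed above.

Since $\rho\le\frac1{20}\log_dn$, for all but $O(\sqrt n)$ edges of $G_0$ the vertices within distance $\rho$ of the edge induce a tree. We can greedily choose at least $nd^{-2\rho-5}$ such edges at pairwise distances greater than $2\rho+1$. Now $m$ copies of $F$ have an even number of stubs, and this number is at most $md|V(F)|\le nd^{-2\rho-5}$. Delete half as many of the chosen edges as there are stubs, and join the stubs bijectively to the ends of the deleted edges. Call the resulting $d$-regular graph $G$.

Let $Z$ consist of the copies of $F$ and the ends of the deleted edges. The vertices within distance $\rho$ of $Z$ induce disjoint copies of $F$ with pendant trees attached. So a cycle that uses a new edge has length more than $\rho$, and $G$ has girth at least $g$.

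To bound the eigenvalues we use the standard localization formula. Let
$$
\psi_v=\frac\pi2\min\Big\{1,\frac{\dist(v,Z)}\rho\Big\},
$$
and for $f:V(G)\to\mathbb R$ put $f'=f\cos\psi$ and $f''=f\sin\psi$. Then $\|f\|^2=\|f'\|^2+\|f''\|^2$, and
$$
\big|\langle f,Af\rangle-\langle f',Af'\rangle-\langle f'',Af''\rangle\big|
=\Big|2\sum_{uv\in E(G)}f_uf_v\big(1-\cos(\psi_u-\psi_v)\big)\Big|\le\frac{2d}{\rho^2}\|f\|^2.
$$
As $F$ is $\mu$-safe, $|\langle f',Af'\rangle|\le\mu\|f'\|^2$. The function $f''$ vanishes on $Z$, so $\langle f'',Af''\rangle$ may be computed in $G_0$. It is therefore at least $-(2s+N^{-\kappa})\|f''\|^2$. It is also at most $(2s+N^{-\kappa})\|f''\|^2$ if $f$ satisfies the single linear condition $\sum_vf''_v=0$. Since $N^{-\kappa}\le\rho^{-2}$ for large $n$, the Courant--Fischer theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We may assume that $g\ge3$. Let $\ell\ge g$ be the least integer with $q^\ell\ge2d^2/\eps$, let $\rho=q^\ell$, and let $F$ be given by Lemma~\ref{lem:gadget}. We have $\rho=O(1/\eps)$, with a constant that now also depends on $g$. So for a suitable $C'=C'(d,g)$,
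$$
|V(F)|\,d^{20\rho}\le e^{C'/\eps}\le n.
$$
Lemma~\ref{lem:plant} gives a graph $G$ of girth at least $g$ that contains at least $ne^{-C'/\eps}$ disjoint induced copies of $F$, and in which
$$
\max\{\lambda_2,|\lambda_n|\}\le2s+d^2/\rho+3d/\rho^2\le2s+\eps.
$$
In particular, $G$ is connected.

Consider one copy of $F$ and a vertex $z$ outside it. A shortest path from $x$ to $z$ first leaves the copy at a vertex whose degree in $F$ is less than $d$. By Lemma~\ref{lem:gadget}(b), that vertex can be reached from $y$ equally fast, so $\dist(y,z)\le\dist(x,z)$. By symmetry the two distances are equal. Thus $D(x,y)$ lies inside the copy, and a resolving set must meet every copy.
\end{proof}

\begin{remark}
The term $\tau(G)$ cannot be dropped from Theorem~\ref{thm:main}(i). Let $F=K_{2,d}$, with $x$ and $y$ forming the smaller class. Minimizing the right-hand side of~\eqref{eq:form} over the values at the other $d$ vertices leaves $q(f_x-f_y)^2\ge0$, so $F$ is $2s$-safe. Lemma~\ref{lem:plant}, with $\rho$ a large multiple of $\sqrt{\log n}$, now gives graphs with $\lambda_2\le2\sqrt{d-1}+c/\log n$ and $\tau(G)=n^{1-o(1)}$.
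\end{remark}

\end{document}
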